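\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\mathfrak p}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}

\title{The cutoff profile of the mean-field zero-range process\\ with bounded rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
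\maketitle

\begin{abstract}
We study the zero-range process on the complete graph with rates that are bounded away from zero and infinity, but need not be monotone. Below an explicit density threshold, we prove cutoff with a Gaussian profile, in a window of the order of the square root of the number of particles. For non-decreasing rates the threshold is infinite, so this refines the cutoff theorem of Hermon and Salez and confirms a conjecture of Merle and Salez. For convergent rates the threshold is the condensation density, and we show that mixing in linear time fails from that density on. For constant rates we obtain the profile with no restriction on the density. The monotone coupling of earlier work is replaced by a free-energy estimate and a Bochner-type argument.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model}
In Spitzer's \emph{zero-range process} \cite{Spitzer}, $m$ particles move between $n$ sites, and a site holding $k$ particles releases one of them at rate $r(k)$, with $r(0)=0$. In the \emph{mean-field} version the destination is uniform. This defines a Markov chain $(X(t)\colon t\ge0)$ on $\Omega:=\{x\in\Z_+^n\colon\sum_ix_i=m\}$, whose generator and reversible law are
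\[
(\cL f)(x)=\frac1n\sum_{i,j}r(x_i)\big(f(x+\delta_j-\delta_i)-f(x)\big),\qquad
\pi(x)\propto\prod_{i=1}^n\frac1{r(1)\cdots r(x_i)}.
\]
Convergence to equilibrium is measured by
\[
d_x(t):=\|\PP_x(X(t)\in\cdot)-\pi\|_{\textsc{tv}},\qquad d(t):=\max_{x\in\Omega}d_x(t),\qquad
\tmix(\varepsilon):=\min\{t\colon d(t)\le\varepsilon\}.
\]
Let $m/n\to\rho<\infty$. For $r\equiv1$, Merle and Salez \cite{MS} proved that $\tmix(\varepsilon)/n\to\rho+\rho^2/2$ for every $\varepsilon\in(0,1)$. They conjectured that this \emph{cutoff} has a window of order $\sqrt n$ and a Gaussian profile. Hermon and Salez \cite{HS} extended the first-order asymptotics to all bounded non-decreasing rates, and Tran \cite{Tran} proved cutoff for a class of unbounded non-decreasing rates. For bounded rates, we know of no earlier bound on the window better than $o(n)$, and of no cutoff result without monotonicity.

\subsection{Main results}
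The function $r$ is fixed, and our only assumption on it is
\begin{equation}\label{rates}
0<a\le r(k)\le b<\infty\qquad(k\ge1).
\end{equation}
Set
\[
r_\star:=\lim_{j\to\infty}\inf_{k\ge0}\big(r(k+1)\cdots r(k+j)\big)^{1/j},\qquad
R(z):=\sum_{k\ge0}\frac{z^k}{r(1)\cdots r(k)},\qquad \Psi(z):=\frac{zR'(z)}{R(z)}.
\]
The limit exists by supermultiplicativity. The function $\Psi$ is an increasing bijection from $[0,r_\star)$ onto an interval $[0,\rho_\star)$, and this defines the threshold $\rho_\star\in(0,\infty]$. For $0\le z<r_\star$ and $k\ge1$, let
\[
(G_zf)(k):=\sum_{j\ge0}\frac{z^jf(k+j)}{r(k)\cdots r(k+j)},\qquad
h_z:=G_z1,\qquad v_z:=G_z\big(rh_z^2+z\,h_z(\cdot+1)^2\big).
\]
For a birth-and-death chain with birth rate $z$ and death rates $r$, the passage time from $k$ to $k-1$ has mean $h_z(k)$ and variance $v_z(k)$. Finally, put
\begin{equation}\label{star}
z_k:=\Psi^{-1}\Big(\frac{m-k}n\Big),\qquad t_\star:=\sum_{k=1}^mh_{z_k}(k),\qquad w_\star^2:=\sum_{k=1}^mv_{z_k}(k),
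\end{equation}
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Gaussian profile]\label{th:main}
Assume (\ref{rates}), and let $n,m\to\infty$ with $m/n\to\rho\in[0,\rho_\star)$. Then $t_\star$ and $w_\star^2$ are of order $m$, and for every $u\in\mathbb R$,
\begin{equation}\label{profile}
d(t_\star+uw_\star)\longrightarrow1-\Phi(u).
\end{equation}
Equivalently, $\tmix(\varepsilon)=t_\star+\Phi^{-1}(1-\varepsilon)\,w_\star+o(\sqrt m)$ for every $\varepsilon\in(0,1)$.
\end{theorem}

When $r(k)\to1$ we have $r_\star=1$, and $\rho_\star$ is the usual critical density for condensation \cite{EH}. For example, the decreasing rates $r(k)=1+\beta/k$ with $\beta>2$ give $\rho_\star=1/(\beta-2)$. For convergent rates the constants simplify, and Theorem \ref{th:main} covers every density at which the process mixes in linear time.

\begin{theorem}[Convergent rates]\label{th:conv}
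Let $r(k)\to1$, $m/n\to\rho\in(0,\infty)$ and $\varepsilon\in(0,1)$. If $\rho<\rho_\star$, then
\[
\frac{\tmix(\varepsilon)}n\to\gamma(\rho):=\int_0^\rho\frac{{\rm d}s}{1-\Psi^{-1}(s)},\qquad
\frac{w_\star^2}n\to\int_0^\rho\frac{1+\Psi^{-1}(s)}{(1-\Psi^{-1}(s))^3}\dd s .
\]
If $\rho\ge\rho_\star$, then $\tmix(\varepsilon)/n\to\infty$.
\end{theorem}

The first part follows from Theorem \ref{th:main}, because $h_z(k)\to(1-z)^{-1}$ and $v_z(k)\to(1+z)(1-z)^{-3}$ as $k\to\infty$, locally uniformly in $z<1$. If $r(k)=1+o(k^{-1/2})$, the same computation allows one to replace $t_\star$ by $n\gamma(m/n)$ in (\ref{profile}). For non-decreasing rates we have $\rho_\star=\infty$, and the limit $\tmix(\varepsilon)/n\to\gamma(\rho)$ is the main theorem of \cite{HS}.

For constant rates, we prove the conjecture of \cite{MS} with no assumption on the density at all.

\begin{theorem}[Constant rates]\label{th:const}
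If $r\equiv1$, then (\ref{profile}) holds whenever $n\to\infty$ and $m\to\infty$. Writing $\rho=m/n$, one may replace $t_\star$ by $n(\rho+\frac12\rho^2)$ and $w_\star^2$ by $n(\rho+2\rho^2+\frac53\rho^3+\frac12\rho^4)$.
\end{theorem}

We do not treat general rates at diverging density, and we do not determine the order of the mixing time for $\rho\ge\rho_\star$. When $r$ has no limit, we do not claim that $\rho_\star$ is the best possible threshold.

\subsection{Proof outline}\label{sec:outline}
We keep the picture of \cite{MS,HS}: a few very high sites form a solid phase, which slowly dissolves into a liquid phase. Fix $\bar\rho\in(\rho,\rho_\star)$. Very sparse systems are easy and are handled in Section \ref{sec:sparse}, so until then we assume
\begin{equation}\label{A}
n^{1/4}\le m\le\bar\rho n,\qquad\text{and we set}\qquad K:=\lceil(\ln n)^2\rceil .
\end{equation}

\begin{theorem}[Fast mixing]\label{th:fast}
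Under (\ref{A}), there is $\kappa=\kappa(r,\bar\rho)$ such that $\max_xd_x(\kappa\|x\|_\infty+K^5)\to0$.
\end{theorem}

For monotone rates this is proved in \cite{HS}, with an unspecified power of $\ln n$, by coupling tagged particles that jump at rate $r(k+1)-r(k)$. Here those rates could be negative. We work instead with a free energy, whose dissipation controls the empirical distribution of the heights.

\begin{theorem}[Dissolution time]\label{th:diss}
Let $\tau:=\inf\{t\colon\|X(t)\|_\infty\le K\}$. Under (\ref{A}), for every $u\in\mathbb R$,
\[
\max_{x\in\Omega}\PP_x(\tau>t_\star+uw_\star)\longrightarrow1-\Phi(u),
\]
and the maximum is asymptotically attained at $x=m\delta_1$.
\end{theorem}

The difficulty is that the arrival rate at a site fluctuates by about $n^{-1/2}$ during a time of order $n$. Without cancellations, this would shift $\tau$ by as much as the whole window.

These two results imply Theorem \ref{th:main} under (\ref{A}). Indeed, $\pi(\|\cdot\|_\infty>K)\to0$ by Corollary \ref{co} below. Together with Theorem \ref{th:fast} and the strong Markov property at $\tau$, this gives, uniformly in $x$ and $t$,
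\begin{equation}\label{sandwich}
\PP_x(\tau>t)-o(1)\le d_x(t)\le\PP_x(\tau>t-2K^5)+o(1),
\end{equation}
and $K^5=o(w_\star)$. Theorems \ref{th:fast} and \ref{th:diss} are proved in Sections \ref{sec:fast} and \ref{sec:diss}. Section \ref{sec:rest} deals with the densities outside (\ref{A}).

\section{Fast mixing without monotonicity}\label{sec:fast}
\subsection{Preliminaries}
\paragraph{Conventions.} Fix $\bar z\in(\Psi^{-1}(\bar\rho),r_\star)$ and take $n$ large. The positive constants $c,C$ may change from line to line. Like those hidden in $O(\cdot)$ and $\asymp$, they depend only on $r,\bar\rho,\bar z$. For an observable $F$ we abbreviate $\int F(X(t))\dd t$ to $\int F$. We write $\cE(f):=-\pi(f\cL f)$ and $\tau_i:=\inf\{t\colon X_i(t)=0\}$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$.

\paragraph{One-site laws.} Let $\nu_z(k):=z^k/(R(z)r(1)\cdots r(k))$. This law has mean $\Psi(z)$ and variance $z\Psi'(z)$, and $\nu_z(r)=z$. It is reversible for
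\[
L_zf(k):=z\nabla f(k)-r(k)\nabla f(k-1),\qquad\nabla f(k):=f(k+1)-f(k).
\]
Since $\bar z<r_\star$, there is $q<1$ such that
\begin{equation}\label{geo}
\frac{z^j}{r(k+1)\cdots r(k+j)}\le Cq^j\qquad(z\le\bar z,\ j,k\ge0).
\end{equation}
Consequently, on $[0,\bar z]$ we have $\Psi'\asymp1$, and $z\mapsto\nu_z$ is Lipschitz in $\ell^1$. Moreover $h_z(k)$ and $v_z(k)$ lie in $[c,C]$ and are $C$-Lipschitz in $z$. In particular $t_\star\asymp w_\star^2\asymp m$. We also record the identity
\begin{equation}\label{green}
r(k)\,G_zf(k)-z\,G_zf(k+1)=f(k)\qquad(k\ge1).
\end{equation}

\paragraph{Hardy's inequality.} By (\ref{geo}), $\sqrt{\nu_z(k)}\,|f(k)-f(0)|\le C\sum_{j=1}^kq^{(k-j)/2}\sqrt{\nu_z(j)}\,|f(j)-f(j-1)|$. Young's convolution inequality therefore gives, for $z\le\bar z$,
\begin{equation}\label{hardy}
\sum_{k\ge1}\nu_z(k)\big(f(k)-f(0)\big)^2\le C\sum_{k\ge1}\nu_z(k)\big(f(k)-f(k-1)\big)^2.
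\end{equation}

\paragraph{Evolution of one site.} Let $\zeta(x):=\frac1n\sum_jr(x_j)$. The height $X_i$ increases at rate $\zeta-r(x_i)/n$ and decreases at rate $(1-1/n)r(x_i)$. Thus
\begin{equation}\label{site}
\cL[f(x_i)]=L_\zeta f(x_i)-\frac{r(x_i)}n\big(\nabla f(x_i)-\nabla f(x_i-1)\big).
\end{equation}

\paragraph{Martingales.} We use two classical facts \cite{LS} about a martingale $M$ with $M(0)=0$ and jumps bounded by $J$. If $\langle M\rangle(T)\le v$, then
\begin{equation}\label{freedman}
\PP\Big(\sup_{t\le T}|M(t)|\ge u\Big)\le2\exp\Big(-\frac{u^2}{2v+2Ju}\Big).
\end{equation}
If, along a sequence, $J=o(w)$ and $\langle M\rangle(T)/w^2\to1$ in probability, then $M(T)/w$ is asymptotically standard normal.

\subsection{Free energy and dissipation}
Given $x\in\Omega$, let $N_k$ be the number of sites of height $k$, let $\mu(k):=N_k/n$, and let $S$ be the number of distinct heights. Note that $S\le1+\sqrt{2m}$. The orbit of $x$ under permutations of the sites has stationary mass $\Pi(x):=\pi(x)\,n!/\prod_kN_k!$. Define the \emph{free energy} and the \emph{dissipation} by
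\[
W:=-\tfrac12\ln\Pi,\qquad D:=\sum_{k\ge1}\Big(\sqrt{r(k)\mu(k)}-\sqrt{\zeta\mu(k-1)}\Big)^2 .
\]
Since $\pi(x)\ge(a/b)^m2^{-n-m}$, we have $0\le W\le Cn$. Entropy production was used for the fluid limit of the rate-one process in \cite{Graham,MS}. Here it is applied to the finite system.

\begin{lemma}[Dissipation]\label{lm:diss}
We have $\cL W\le e^{-W}\cL e^W\le-\frac n4D+4bS$.
\end{lemma}
\begin{proof}
The first inequality is $u\le e^u-1$. There are $P_{kl}:=N_k(N_l-\one_{k=l})$ ordered pairs of distinct sites with heights $k\ge1$ and $l\ge0$. A jump $x\to x'$ along such a pair satisfies
\[
\frac{\Pi(x)}{\Pi(x')}\le\frac{r(l+1)}{r(k)}\cdot\frac{(N_{k-1}+1)(N_{l+1}+2)}{P_{kl}}.
\]
Hence $e^{-W}\cL e^W\le\frac1n\Sigma_1\Sigma_2-(n-1)\zeta$, where, with $\epsilon_k:=\one_{N_k\ge1}$,
\[
\Sigma_1:=\sum_{k\ge1}\sqrt{r(k)N_k(N_{k-1}+\epsilon_k)},\qquad
\Sigma_2:=\sum_{l\ge0}\sqrt{N_l\,r(l+1)(N_{l+1}+2\epsilon_l)}.
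\]
Completing the square and using $(u-v)^2\ge u^2/2-v^2$, we get
\[
2\sqrt\zeta\,\Sigma_1\le2n\zeta+\zeta S-\sum_{k\ge1}\Big(\sqrt{r(k)N_k}-\sqrt{\zeta(N_{k-1}+\epsilon_k)}\Big)^2\le2n\zeta+2\zeta S-\frac n2D .
\]
In particular $\sqrt\zeta\,\Sigma_1\le2n\zeta$. By Cauchy--Schwarz, $\Sigma_2\le\sqrt{n(n\zeta+2bS)}\le n\sqrt\zeta\,(1+\frac{bS}{n\zeta})$. Therefore $\frac1n\Sigma_1\Sigma_2\le n\zeta+\zeta S-\frac n4D+2bS$, and we conclude with $\zeta\le b$.
\end{proof}

We next compare $\mu$ with the equilibrium law of parameter $\zeta$. This idea comes from the entropy method for the Becker--D\"oring equations \cite{JN,CEL}. Let $\Lambda:=\{x\colon\max_{i\ge2}x_i\le K\}$.

\begin{lemma}[Small dissipation forces equilibrium]\label{lm:static}
Suppose that $m-x_1\le\bar\rho n$, as is automatic under (\ref{A}).
\begin{enumerate}
\item[(i)] If $\zeta>\bar z$, then $D\ge c$.
\item[(ii)] If $\zeta\le\bar z$, then $\sum_k(\sqrt{\mu(k)}-\sqrt{\nu_\zeta(k)})^2\le CD$.
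\item[(iii)] We always have $\zeta-z_{x_1}\le CK(\sqrt D+1/n)$.
\item[(iv)] If $x\in\Lambda$, then $|\zeta-z_{x_1}|+\|\mu-\nu_{z_{x_1}}\|_1\le CK(\sqrt D+1/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) failed, there would be configurations with $n\to\infty$, $D\to0$ and $\zeta\to z\ge\bar z$. Along a subsequence, $\mu$ converges to a probability measure $\mu_\infty$ of mean at most $\bar\rho$, and $r(k)\mu_\infty(k)=z\mu_\infty(k-1)$ for all $k\ge1$. Then $\mu_\infty/\nu_{\bar z}$ is non-decreasing, so the mean of $\mu_\infty$ is at least $\Psi(\bar z)>\bar\rho$. This is a contradiction.

For (ii), apply (\ref{hardy}) to $f=\sqrt{\mu/\nu_\zeta}$. It gives $\|f-f(0)\|\le C\sqrt D$ in $L^2(\nu_\zeta)$. As $\|f\|=1$, we also have $|f(0)-1|\le C\sqrt D$, and so $\|f-1\|\le C\sqrt D$.

When $\zeta>\bar z$, (iii) and (iv) follow from (i). Otherwise (ii) gives $\|\mu-\nu_\zeta\|_1\le C\sqrt D$, whence
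\[
|\Psi(\zeta)-\mu(\id\wedge K)|\le CK\sqrt D+Cq^K.
\]
Now $\mu(\id\wedge K)\le\Psi(z_{x_1})+K/n$ always, and $\mu(\id\wedge K)\ge\Psi(z_{x_1})$ on $\Lambda$. It remains to use $\Psi'\ge c$ and the Lipschitz continuity of $z\mapsto\nu_z$.
\end{proof}

\subsection{Decay of high sites}
The next result plays the role of the drift estimates of \cite{MS,HS}. Those rely on the bound $r\le\lim r$, which keeps the arrival rate below the departure rate of a high site. Without it, high sites may grow for a while, but the system must spend free energy to make them grow.

\begin{proposition}[Exponential tails]\label{pr:tails}
There is a constant $\kappa$ such that $\PP_x(X_i(t)\ge k)\le Ce^{-ck}$ for all $x,i,k$ and all $t\ge\kappa x_i$.
\end{proposition}
\begin{proof}
Let $H(k):=\sum_{j=1}^kh_{\bar z}(j)\asymp k$. By (\ref{green}), (\ref{site}) and Lemma \ref{lm:static}(i), $\cL[H(x_i)]\le-1+CD+C/n$ when $x_i\ge1$. The process $H(X_i)$ has bounded jumps, which occur at a bounded rate. Hence, for a small constant $\theta>0$ and some constant $\lambda$, the function $U(x):=e^{\theta H(x_i)}$ satisfies
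\[
\cL U^2\le(\lambda D-\theta)U^2+C,
\]
where the last term accounts for the case $x_i=0$. With $A(t):=\lambda\int_0^tD$, Gr\"onwall's lemma yields
\[
\E_x\big[U^2(X(t))e^{-A(t)}\big]\le e^{-\theta t}U^2(x)+C.
\]
On the other hand, Lemma \ref{lm:diss} shows that $\exp\{W(X(t))+\int_0^t(\frac n4D-4bS)\}$ is a supermartingale. Thus $\E_x\exp(\frac n4\int_0^tD)\le e^{Cn}$ for $t\le\sqrt n$, and Jensen's inequality gives $\E_xe^{A(t)}\le C$. By Cauchy--Schwarz,
\[
\E_xU(X(t))\le Ce^{-\theta t/2}U(x)+C\qquad(t\le\sqrt n).
\]
The coefficient of $U(x)$ falls below $1/2$ after a constant time. Iterating with the Markov property, we obtain $\E_xU(X(t))\le Ce^{-ct}U(x)+C$ for all $t\ge0$. Markov's inequality concludes.
\end{proof}

\begin{corollary}\label{co}
We have $\pi(\|\cdot\|_\infty>k)\le Cne^{-ck}$. Moreover, for every $x\in\Omega$,
\begin{gather}
\PP_x\big(X_i(t)>K\text{ for some }i\text{ and some }t\in[\kappa x_i\wedge\tau_i,\,n^2]\big)\le Ce^{-cK},\label{low}\\
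\E_x\int_0^{3t_\star}D\le CK.\label{budget}
\end{gather}
\end{corollary}
\begin{proof}
For the first claim, let $t\to\infty$. The expected number of upward jumps of $X_i$ from level $K$ during $[\kappa x_i,n^2]$ is at most $Cn^2e^{-cK}$. By the strong Markov property, the same holds on $[\tau_i,n^2]$. Summing over $i$ gives (\ref{low}), since $K\gg\ln n$. Finally, $S\le K+1+\#\{i\colon x_i>K\}$, so that
\[
\E_x\int_0^{3t_\star}S\le3t_\star(K+1)+\kappa m+1\le CKn .
\]
By Lemma \ref{lm:diss}, $\frac n4\E_x\int D\le W(x)+4b\,\E_x\int S$, and (\ref{budget}) follows.
\end{proof}

\subsection{Reduction to symmetric observables}
Call a function on $\Omega$ \emph{symmetric} if it is constant on orbits. For such functions we will prove a weak Poincar\'e inequality, in the sense of \cite{RW}.

\begin{proposition}[Weak Poincar\'e inequality]\label{pr:wp}
For symmetric $f$, we have $\Var_\pi(f)\le C\cE(f)+e^{-n^c}\|f\|_\infty^2$.
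\end{proposition}

We first explain why this suffices. Given $x$, set $t_0:=\kappa\|x\|_\infty$ and $t_1:=t_0+K^3$.

\begin{lemma}[Symmetrization]\label{lm:sym}
Uniformly in $x$ and in the permutation $\sigma$, the laws of $X(t_1)$ and $\sigma X(t_1)$ under $\PP_x$ are at total-variation distance $o(1)$.
\end{lemma}
\begin{proof}
The second law is that of $X(t_1)$ under $\PP_{\sigma x}$. Every permutation is a product of at most $n$ transpositions, so it is enough to prove the bound $o(1/n)$ when $\sigma$ swaps two sites $i,j$. The processes $X$ and $\sigma X$ can then be merged as soon as $X_i=X_j$.

Start from a state in which both heights are at most $K$. By Proposition \ref{pr:tails}, both are at most $C$ at time $\kappa K$, with probability at least $1/2$. Each of the two sites receives particles at rate at most $b$ and, when non-empty, sends particles outside $\{i,j\}$ at rate at least $a/2$. So with probability at least $c$, both are empty one unit of time later. We make $K$ consecutive attempts of this kind, starting at time $t_0$. By (\ref{low}), the probability that $X_i$ and $X_j$ have not met by time $t_1$ is at most $(1-c)^K+Ce^{-cK}$.
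\end{proof}

\begin{lemma}[Decay of the free energy]\label{lm:W}
We have $\E_xW(X(t_1))\le CK^3$.
\end{lemma}
\begin{proof}
We claim that $W\le CK^2(nD+1)$ on $\{\|\cdot\|_\infty\le K\}$. If $\zeta>\bar z$, this follows from $W\le Cn$ and Lemma \ref{lm:static}(i). Otherwise, $\pi$ is $\nu_\zeta^{\otimes n}$ conditioned on $\Omega$. The standard lower bound on the probability of a type class \cite[Chapter 11]{CT} then gives
\[
\Pi\ge(n+1)^{-K-1}\exp\Big(-n\sum_k\mu(k)\ln\frac{\mu(k)}{\nu_\zeta(k)}\Big).
\]
As $\zeta\ge a/n$, we have $\ln(1/\nu_\zeta(k))\le CK^2$ for $k\le K$. The claim follows from Lemma \ref{lm:static}(ii) and the inequality $u\ln u-u+1\le C(1+\ln_+u)(\sqrt u-1)^2$.

Lemma \ref{lm:diss} now gives $\cL W\le-cK^{-2}W+CK+Cn\one_{\|\cdot\|_\infty>K}$ on the whole of $\Omega$. Apply Gr\"onwall's lemma on $[t_0,t_1]$, bounding the last term by (\ref{low}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fast}]
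Average the law of $X(t_1)$ over all permutations, and then condition it on $\{W\le K^4\}$. By Lemmas \ref{lm:sym} and \ref{lm:W}, this changes it by $o(1)$ in total variation. The new law has a symmetric density $f\le2e^{2K^4}$ with respect to $\pi$. Both properties pass to $f_t:=e^{t\cL}f$. Since $\frac{\rm d}{{\rm d}t}\Var_\pi(f_t)=-2\cE(f_t)$, Proposition \ref{pr:wp} gives
\[
\Var_\pi(f_t)\le Ce^{4K^4}\big(e^{-ct}+e^{-n^c}\big).
\]
This tends to $0$ at $t=K^5-K^3$.
\end{proof}

\subsection{A Bochner argument for the height counts}
We now prove Proposition \ref{pr:wp}. Under $\pi$, the counts $(N_k)$ are independent Poisson variables conditioned on two linear constraints. We use the constraints to eliminate $N_0$ and $N_1$. What remains is close to a convex perturbation of a product measure.

Let $\ell:=\lfloor m^{1/10}\rfloor$ and $\lambda_k:=n\nu_{z_0}(k)$, where $z_0=\Psi^{-1}(m/n)\asymp m/n$. Then $\lambda_0\asymp n$, $\lambda_1\asymp m$, and $\lambda_k\le Cq^km$ for $k\ge1$. For $y=(y_2,\dots,y_\ell)\in\Z_+^{\ell-1}$, put
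\[
N_0(y):=n-m+\sum_k(k-1)y_k,\qquad N_1(y):=m-\sum_kky_k,\qquad\xi_j:=\frac{N_j-\lambda_j}{\sqrt{\lambda_j}}\quad(j=0,1).
\]
Through their height counts, the orbits in $\{\|\cdot\|_\infty\le\ell\}$ correspond to those $y$ with $N_0(y),N_1(y)\ge0$. We write $\Pi(y)$ for the mass of the orbit, and set $\Pi(y)=0$ for all other $y$.

Let $Q$ be the product of the Poisson laws with means $\lambda_2,\dots,\lambda_\ell$. Let $\chi$ be the even function with $\chi(0)=0$ and $\chi''(u)=1\wedge(2\ell+1-|u|)_+$, so that $\chi(u)=u^2/2$ for $|u|\le2\ell$. Define a probability measure $\p$ and sets $\cB_s$ by
\[
\cH:=\chi(\xi_0)+\chi(\xi_1),\qquad\p\propto e^{-\cH}Q,\qquad\cB_s:=\{y\colon|\xi_0|\vee|\xi_1|\le s\}.
\]

\begin{lemma}[Comparison]\label{lm:comp}
We have $\Pi\asymp\p$ on $\cB_{2\ell}$. Both $\Pi(\cB_\ell)$ and $\p(\cB_\ell)$ are at least $1-Ce^{-c\ell}$.
\end{lemma}
\begin{proof}
Since $\sum_k\lambda_k=n$ and $\sum_kk\lambda_k=m$, each $\xi_j$ has mean $o(1)$ and variance $O(1)$ under $Q$. Thus $Q(e^{-\cH})\asymp1$, and $\p(\cB_\ell^c)\le Ce^{-\ell^2/2}$.

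Next, $\Pi$ is proportional to $\prod_k\lambda_k^{N_k}/N_k!$. Hence $\Pi=gQ/Z$ for some number $Z$, where
\[
g(y):=\prod_{j=0,1}\sqrt{\lambda_j}\ \PP\big(\mathrm{Poisson}(\lambda_j)=N_j(y)\big).
\]
As $\ell^3=o(\sqrt m)$, Stirling's formula gives $g\asymp e^{-\cH}$ on $\cB_{2\ell}$. By unimodality of the Poisson law, $g\le Ce^{-\ell^2/2}$ off $\cB_\ell$. Hence $Q(g)\asymp1$. By Corollary \ref{co}, $\sum_y\Pi(y)\ge1-Ce^{-c\ell}$. Therefore $Z\asymp1$, and the claims follow.
\end{proof}

Let $e_2,\dots,e_\ell$ be the unit vectors, $\nabla_kF:=F(\cdot+e_k)-F$, and $\beta_k:=\lambda_ke^{-\nabla_k\cH}$. The increments $\alpha_{jk}:=\nabla_k\xi_j$ are constants of size $O(\ell/\sqrt m)$. As $|\chi'|\le2\ell+1$, we get $\beta_k\asymp\lambda_k$. The next proof follows the Bochner method of \cite{BCDP}, and exploits positive definiteness as in \cite{KKO}.

\begin{lemma}[Spectral gap]\label{lm:gap}
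For finitely supported $F$, we have $\Var_\p(F)\le2\cD(F)$, where $\cD(F):=\sum_k\p(\beta_k(\nabla_kF)^2)$.
\end{lemma}
\begin{proof}
The form $\cD$ belongs to the $\p$-reversible generator $\cG$ under which $y_k$ increases at rate $\beta_k$ and decreases at rate $y_k$. Let $\cG_k$ be the same generator with birth rates $\beta_l(\cdot+e_k)$. It is reversible for the measure $\beta_k\p$. A direct computation gives
\[
\nabla_k\cG F=\cG_k\nabla_kF-\nabla_kF+\sum_l(\nabla_k\beta_l)\nabla_lF .
\]
Insert this into $\p((\cG F)^2)=-\sum_k\p(\beta_k\nabla_kF\,\nabla_k\cG F)$, and drop the non-negative terms coming from $\cG_k$:
\[
\p\big((\cG F)^2\big)\ge\cD(F)+\p\Big(\sum_{k,l}\big(1-e^{-\nabla_k\nabla_l\cH}\big)\beta_k\beta_l\,\nabla_kF\,\nabla_lF\Big).
\]
Since $\chi''$ is $[0,1]$-valued and $1$-Lipschitz,
\[
1-e^{-\nabla_k\nabla_l\cH}=\sum_{j=0,1}\chi''(\xi_j)\alpha_{jk}\alpha_{jl}+O(\ell^3m^{-3/2}).
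\]
The main term is a positive semi-definite matrix. By Cauchy--Schwarz and $\sum_k\beta_k\le Cm$, the error term contributes $O(\ell^3m^{-1/2})\cD(F)$. Hence $\p((\cG F)^2)\ge\frac12\cD(F)$.

After conjugation by $\sqrt\p$, the operator $\cG$ is multiplication by $-|y|$, plus a symmetric finite-range matrix with entries $O(\sqrt{1+|y|})$ for fixed $n$. By the Kato--Rellich theorem, it is essentially self-adjoint on finitely supported functions. Our inequality thus shows that $-\cG$ has no spectrum in $(0,\frac12)$. Its kernel consists of the constants, by irreducibility.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:wp}]
Assume $\|f\|_\infty=1$. Let $F(y)$ be the value of $f$ on the orbit $y$, and $F(y)=0$ if $y$ is not an orbit. By Lemmas \ref{lm:comp} and \ref{lm:gap},
\[
\Var_\pi(f)\le C\Var_\p(F)+Ce^{-c\ell}\le C\sum_{y\in\cB_\ell}\p(y)\sum_{k=2}^\ell\lambda_k\big(F(y+e_k)-F(y)\big)^2+Cme^{-c\ell}.
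\]
Set $e_0=e_1=0$. By (\ref{hardy}), applied to $k\mapsto F(y+e_{k\wedge\ell})$, we may replace $F(y)$ by $F(y+e_{k-1})$ in this sum.

Let $y\in\cB_\ell$, so that $y+e_k\in\cB_{2\ell}$. A jump from a site of height $k$ to an empty site takes the orbit $y+e_k$ to the orbit $y+e_{k-1}$. As $N_0\asymp n$ on $\cB_{2\ell}$, these jumps have total rate at least $c(y_k+1)$. Moreover,
\[
\Pi(y+e_k)(y_k+1)\asymp\p(y+e_k)(y_k+1)=\p(y)\beta_k(y)\asymp\p(y)\lambda_k .
\]
Different pairs $(y,k)$ use different jumps, so the sum is at most $C\cE(f)$. Finally, $\ell\ge n^{1/40}-1$.
\end{proof}

\section{Fluctuations of the dissolution time}\label{sec:diss}
With the convention $z_{m+1}=0$, define
\[
\cT(k):=\sum_{j=1}^kh_{z_j}(j),\qquad\cS(k):=\sum_{j=1}^kv_{z_j}(j),\qquad T:=2t_\star .
\]
Let $g(k):=h_{z_k}(k+1)$ for $0\le k\le m$, and $g(k):=0$ for $k>m$. By (\ref{green}) and (\ref{site}),
\begin{equation}\label{LT}
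\cL[\cT(x_i)]=-1+(\zeta-z_{x_i})g(x_i)+O(1/n)\qquad\text{when }x_i\ge1.
\end{equation}
So $\cT(X_1)$ decreases at unit speed, up to a martingale and the integral of $V:=(\zeta-z_{x_1})g(x_1)$.

\subsection{Averaging the mean-field jump rate}
\begin{proposition}[Averaging]\label{pr:av}
Uniformly over initial states with $x_1\ge m-m^{2/3}$,
\[
\E_x\int_0^T|\zeta-z_{X_1}|=o(m),\qquad\E_x\sup_{t\le T}\Big|\int_0^tV\Big|=o(\sqrt m).
\]
\end{proposition}

This is a quantitative Boltzmann--Gibbs principle (see \cite{KL} for the classical one). It rests on the following fact: although $V$ is of order $\sqrt D$, its conditional mean a little later is of order $D$.

\begin{lemma}[Decorrelation]\label{lm:dec}
Let $s:=K^2$. For $x\in\Lambda$,
\[
|\E_xV(X(s))|\le CK^4\,\E_x\int_0^s\Big(D+\frac1n+\one_{\Lambda^c}\Big).
\]
\end{lemma}
\begin{proof}
Freeze $z:=z_{x_1\wedge(m-1)}\ge c/n$ and $\nu:=\nu_z$. The linearization of the dynamics of $\mu$ around $\nu$ is described by
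\[
Af:=L_zf+\nu(\nabla f)(r-z).
\]
We have $\nu((r-z)f)=z\nu(\nabla f)$. So $A$ is bounded and self-adjoint on $L^2(\nu)$, it vanishes on affine functions, and $-\langle f,Af\rangle=z\Var_\nu(\nabla f)$. Applying (\ref{hardy}) to $f-\nu(\nabla f)\id$ shows that $-\langle f,Af\rangle\ge c\|f\|^2$ whenever $f$ is orthogonal to the affine functions. (See \cite{CL} for a similar gap in the Becker--D\"oring model.) The projection of $r-z$ onto this orthogonal complement is
\[
f_0:=r-z-\frac{\id-\Psi(z)}{\Psi'(z)} .
\]
Let $f_t:=e^{tA}f_0$. As $\|r-z\|^2\le bz$, we get
\[
\nu(f_t)=0,\qquad\|f_t\|\le C\sqrt z\,e^{-ct},\qquad|\nu(\nabla f_t)|\le Ce^{-ct}.
\]
Duhamel's formula reads $f_t=e^{tL_z}f_0+\int_0^t\nu(\nabla f_u)e^{(t-u)L_z}(r-z)\dd u$. Also, $\nu(k)\ge(c/n)^K$ for $k\le K$. These two facts give, respectively,
\begin{equation}\label{ft}
|f_t(k)|\le C(1+k+t)\quad(k,t\ge0),\qquad|f_s(k)|\le1/n\quad(k\le K).
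\end{equation}

For $y\in\Omega$ and $t\le s$, write $\mu':=\frac1n\sum_{i\ge2}\delta_{y_i}$, $g_t:=e^{tL_z}g$ and
\[
\Theta_t(y):=\mu'(f_t)\,g_t(y_1).
\]
Suppose first that $y\in\Lambda$, and let $\Delta:=\|\mu-\nu\|_1+1/n$. Then $|\zeta-z|\le b\Delta$. By (\ref{geo}) and (\ref{ft}), both $\mu'(f_t)$ and $(\mu'-\nu)(\nabla f_t)$ are $O(K^2\Delta)$. Using (\ref{site}) and $\mu'(r-z)=\zeta-z+O(1/n)$, we find
\[
(\cL-\partial_t)\,\mu'(f_t)=(\zeta-z)(\mu'-\nu)(\nabla f_t)+O(K^2/n),\qquad(\cL-\partial_t)\,g_t(y_1)=O(\Delta).
\]
The jumps that affect both factors of $\Theta_t$ involve site $1$. They have bounded total rate and change $\mu'(f_t)$ by $O(K^2/n)$. Altogether,
\[
|(\cL-\partial_t)\Theta_t|\le CK^2(\Delta^2+1/n)\qquad\text{on }\Lambda.
\]
Off $\Lambda$ the same computation gives the bound $CK^2$, because $\mu'(\id)\le\bar\rho$.

By Lemma \ref{lm:static}(iv), $\Delta^2\le CK^2(D+1/n)+C|y_1-x_1|/n$ on $\Lambda$. Since $\mu'(\id)=(m-y_1)/n$, we have
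\[
\Theta_0(y)=V(y)+O\Big(\frac{1+|y_1-x_1|}n\Big)\qquad(y\in\Omega),
\]
while $|\Theta_s(x)|\le C/n$ by (\ref{ft}). The lemma now follows from Dynkin's formula for $\Theta_{s-u}(X(u))$, $0\le u\le s$, together with $\E_x|X_1(u)-x_1|\le2bK^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:av}]
Let $t_0:=\kappa m^{2/3}$. We always have $|\zeta-z_{X_1}|\le C(m-X_1+1)/n$, and $\E_x[m-X_1(t)]\le m^{2/3}+bt$. From time $t_0$ on, (\ref{low}) keeps the process in $\Lambda$, so that Lemma \ref{lm:static}(iv) and (\ref{budget}) apply. Therefore
\begin{equation}\label{L2}
\E_x\int_0^{t_0}|\zeta-z_{X_1}|\le Cm^{1/3},\qquad\E_x\int_{t_0}^{3t_\star}(\zeta-z_{X_1})^2\le CK^3 .
\end{equation}
This proves the first claim.

Let $\bar V:=e^{s\cL}V$ and $Z(u):=V(X(u+s))-\bar V(X(u))$. The variables $Z(u)$ and $Z(u')$ are orthogonal when $|u-u'|\ge s$, and $\E_xZ(u)^2\le\E_xV(X(u+s))^2$. For $t\in[t_0,T]$, we deduce from (\ref{L2}) that
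\[
\E_x\Big(\int_{t_0}^tZ(u)\dd u\Big)^2\le2s\int_{t_0}^t\E_xZ(u)^2\dd u\le CK^5 .
\]
Lemma \ref{lm:dec}, (\ref{low}) and (\ref{budget}) give $\E_x\int_{t_0}^T|\bar V|\le CK^7$. Shifting the interval of integration by $s$ changes $\int V$ by $O(K^2)$. Hence $\E_x|\int_{t_0}^tV|\le CK^7$ for each $t\in[t_0,T]$.

Now cut $[t_0,T]$ into $\lceil m^{1/10}\rceil$ equal intervals. We use the last bound at their endpoints, and Cauchy--Schwarz with (\ref{L2}) inside them. This yields
\[
\E_x\sup_{t\le T}\Big|\int_0^tV\Big|\le Cm^{1/3}+CK^7m^{1/10}+C\sqrt{K^3m^{9/10}}=o(\sqrt m).\qedhere
\]
\end{proof}

\subsection{Central limit theorem}
\begin{proof}[Proof of Theorem \ref{th:diss}]
Take any sequence of initial states, with $x_1=\|x\|_\infty$. Passing to subsequences, we may treat two cases separately.

\emph{Case 1: $x_1<m-m^{2/3}$.} Then $\cT(x_i)\le t_\star-cm^{2/3}$ for all $i$. By (\ref{LT}) and Lemma \ref{lm:static}(iii), applied with site $i$ in the role of site $1$,
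\[
\cL[\cT(x_i)]\le-1+CK(\sqrt D+1/n)\qquad\text{when }x_i\ge1.
\]
By (\ref{budget}), the integral of the last term over $[0,t_\star]$ has mean $O(K^{3/2}\sqrt m)$, so it is at most $m^{3/5}$ w.h.p. By (\ref{freedman}) and a union bound over $n\le m^4$ sites, w.h.p.\ the martingale parts of all the $\cT(X_i)$ stay below $m^{3/5}$ on $[0,t_\star]$. As $\cT\ge0$, we get $\max_i\tau_i\le t_\star-cm^{2/3}$ w.h.p. By (\ref{low}), $\tau\le\max_i\tau_i$ w.h.p. Hence $\PP_x(\tau>t_\star+uw_\star)\to0$.

\emph{Case 2: $x_1\ge m-m^{2/3}$.} Let $\sigma:=T\wedge\inf\{t\colon X_1(t)\le K\}$, and let $M$ be the martingale part of $\cT(X_1)$, stopped at $\sigma$. By (\ref{LT}) and Proposition \ref{pr:av},
\[
\sigma+\cT(X_1(\sigma))=\cT(x_1)+M(T)+o_\PP(\sqrt m).
\]
Since $\E_xM(T)^2\le Cm$, w.h.p.\ $\sigma<T$ and $X_1(\sigma)=K$. The display then also shows that $\sigma\ge\kappa m^{2/3}$ w.h.p., so that $\tau=\sigma$ w.h.p.\ by (\ref{low}). Thus
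\[
\tau=\cT(x_1)+M(T)+o_\PP(\sqrt m).
\]
Before $\sigma$, when $X_1=k$, the bracket $\langle M\rangle$ grows at rate
\[
r(k)h_{z_k}(k)^2+z_kh_{z_k}(k+1)^2+O(|\zeta-z_k|+1/n).
\]
By (\ref{green}) and (\ref{site}), this equals $-\cL[\cS(x_1)]$ up to an error of the same form. The martingale part of $\cS(X_1)$ is $O_\PP(\sqrt m)$, so Proposition \ref{pr:av} gives
\[
\langle M\rangle(T)=\cS(x_1)-\cS(X_1(\sigma))+o_\PP(m)=w_\star^2+o_\PP(m).
\]
The jumps of $M$ are bounded. Therefore $(\tau-\cT(x_1))/w_\star$ is asymptotically standard normal. Finally, $\cT(x_1)\le t_\star$, with equality when $x=m\delta_1$.
\end{proof}

\section{The remaining densities}\label{sec:rest}
\subsection{Very sparse systems}\label{sec:sparse}
\begin{proof}[End of the proof of Theorem \ref{th:main}]
Let $m\to\infty$ with $m\le n^{1/4}$. Then $z_k=O(m/n)$, so
\[
t_\star=\sum_{k=1}^mr(k)^{-1}+o(1),\qquad w_\star^2=\sum_{k=1}^mr(k)^{-2}+o(1).
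\]
Consider an auxiliary system in which each initial pile empties as a pure death chain with rates $r$. Each released particle goes to a uniform site, and then jumps to uniform sites at rate $r(1)$, ignoring all other particles. This system can be coupled to agree with $X$ until some particle chooses an occupied destination. That happens before time $2t_\star$ with probability $O(m^3/n)=o(1)$.

Let $\sigma$ be the time at which all piles are gone. Given $\sigma\le t$, the auxiliary configuration at time $t$ has the law $\pi'$ of $m$ independent uniform particles. A pile of size $k$ lasts for a sum of independent exponential times with rates $r(1),\dots,r(k)$. For $k=m$, this sum is asymptotically normal with mean $t_\star$ and variance $w_\star^2$, and it stochastically dominates the lifetime of the largest pile. Every other pile has size $x_i\le m/2$. By Chebyshev's inequality, it survives until time $t_\star-cm$ with probability $O(x_i/m^2)$. Hence
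\[
\max_x\PP_x(\sigma>t_\star+uw_\star)\to1-\Phi(u).
\]
Starting from $\pi$ and running until time $2t_\star$ now shows that $\|\pi-\pi'\|_{\textsc{tv}}\to0$, and the upper bound in (\ref{profile}) follows. For the lower bound, start from $m\delta_1$ and note that $\pi(x_1\ge1)\le m/n\to0$.
\end{proof}

\subsection{Critical and supercritical densities}
\begin{proof}[End of the proof of Theorem \ref{th:conv}]
Let $r(k)\to1$ and $\rho_\star\le\rho<\infty$. Constants may now also depend on $\rho$. Fix $\bar\rho\in(0,\rho_\star)$ and $t<\gamma(\bar\rho)$. Start from $m\delta_1$, and let $\sigma$ be the first time at which $m-X_1\ge\bar\rho n-1$.

Lemma \ref{lm:diss} and the bounds $W\le Cn$, $S\le C\sqrt n$ only need $m=O(n)$. Lemma \ref{lm:static} applies to every state visited before $\sigma$. The proofs of Proposition \ref{pr:tails} and (\ref{low}) therefore apply unchanged to the process killed at $\sigma$. So w.h.p.\ $X$ stays in $\Lambda$ until time $\sigma\wedge tn$. Lemma \ref{lm:diss} gives $\E\int_0^{tn}D=O(\sqrt n)$, and then Lemma \ref{lm:static}(iv) gives
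\[
\int_0^{\sigma\wedge tn}|\zeta-z_{X_1}|=o_\PP(n).
\]
Let $F(x):=n\gamma((m-x_1)/n)$. Before $\sigma$ we have $X_1\ge(\rho-\bar\rho)n/2$, and so
\[
\cL F=\frac{r(x_1)-\zeta}{1-z_{x_1}}+O(1/n)=1+o(1)+O(|\zeta-z_{x_1}|).
\]
The martingale part is $O_\PP(\sqrt n)$, whence $F(X(\sigma\wedge tn))\le tn+o_\PP(n)$. But $F(X(\sigma))=n\gamma(\bar\rho)+O(1)$. So w.h.p.\ $\sigma>tn$, and $X_1(tn)\ge(\rho-\bar\rho)n/2$. Under $\pi$, the height $x_1$ has mean $m/n$. Thus $d(tn)\to1$.

It remains to check that $\gamma(\bar\rho)\to\infty$ as $\bar\rho\uparrow\rho_\star$. As $\Psi$ is bounded on $[0,1)$, so is $R$. The variance bound $z\Psi'(z)\ge\nu_z(0)\nu_z(1)$ gives $\Psi'\ge1/(r(1)R^2)$, which is bounded away from zero. Hence $\gamma(\bar\rho)=\int_0^{\Psi^{-1}(\bar\rho)}\frac{\Psi'(z)}{1-z}\dd z\to\infty$.
\end{proof}

\subsection{Constant rates at diverging density}
Let $r\equiv1$. At $z=\Psi^{-1}(s)=s/(1+s)$ we have $h_z\equiv1+s$ and $v_z\equiv(1+2s)(1+s)^2$, which gives the formulas in Theorem \ref{th:const}. By Theorem \ref{th:main}, we may assume that $\rho:=m/n\to\infty$. Then $t_\star\sim n\rho^2/2$ and $w_\star^2\sim n\rho^4/2$. In this subsection constants are absolute, and we redefine
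\[
\tau:=\inf\{t\colon\|X(t)\|_\infty\le K\rho\}.
\]
As $K^3\rho^2=o(w_\star)$, the argument giving (\ref{sandwich}) reduces Theorem \ref{th:const} to the following statement.

\begin{proposition}[Dense systems]\label{pr:dense}
(i) $\pi(\|\cdot\|_\infty>K\rho)\to0$. (ii) The conclusion of Theorem \ref{th:diss} holds. (iii) $d_x(K^3\rho^2)\to0$, uniformly over $\|x\|_\infty\le K\rho$.
\end{proposition}

\begin{lemma}[Heights]\label{lm:heights}
For all $x,i,t$,
\[
\PP_x(\tau_i>t)\le Ce^{x_i/\rho-ct/\rho^2},\qquad\PP_x\Big(\max_{u\le n^2\rho^2}X_i(u)>x_i+K\rho\Big)\le Ce^{-cK}.
\]
\end{lemma}
\begin{proof}
Let $F:=\frac1n\sum_je^{-x_j/\rho}$, which lies in $[1/e,1]$ by Jensen's inequality. Each height increases at rate at most $1-1/n$, and the proportion of empty sites is $1-\zeta$. This gives $\cL F\ge c\rho^{-2}-2(1-\zeta)/\rho$. When $x_i\ge1$ we have $\cL x_i=\zeta-1$, so $U:=x_i/\rho-F/2$ satisfies $\cL U\le-c\rho^{-2}$. The jumps of $U$ are $O(1/\rho)$, and its bracket grows at rate $O(\rho^{-2})$. Hence, for a small $\theta\in(0,1)$, the process $\exp(\theta U(X(t))+ct/\rho^2)$ is a supermartingale until $\tau_i$.

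This proves the first bound. It also shows that $X_i$ gains $k$ units before $\tau_i$ with probability at most $Ce^{-\theta k/\rho}$. Since $\cL x_i^2\le2$, each passage from $0$ to $\lceil\rho\rceil$ lasts at least $\rho^2/4$ with conditional probability at least $1/2$. On average there are thus $O(n^2)$ such passages before time $n^2\rho^2$. A union bound over them gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dense}(i) and (ii)]
Let $\sigma:=\max_i\tau_i$ and $T:=Cn\rho^2$, with $C$ large. By Lemma \ref{lm:heights}, w.h.p.\ and uniformly in $x$, we have $\sigma\le T$ and $X_i\le K\rho$ on $[\tau_i,T]$ for all $i$. This gives (i) by stationarity. It also gives $\tau\le\sigma$ w.h.p. The same lemma, applied at time $\tau$, gives $\sigma\le\tau+K^2\rho^2$ w.h.p. So it suffices to prove (ii) for $\sigma$.

A direct computation yields
\begin{equation}\label{square}
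\cL\sum_jx_j^2=2(n-1)-2(m+n-1)(1-\zeta).
\end{equation}
It follows that
\[
Y_i(x):=m-x_i+\frac{(m-x_i)^2+\sum_{j\ne i}x_j^2}{2(n-1)}
\]
satisfies $\cL Y_i=1$ when $x_i\ge1$. Thus $M_i(t):=Y_i(X(t\wedge\tau_i))-Y_i(x)-t\wedge\tau_i$ is a martingale. Its jumps are $O(\rho)$, and its bracket grows at rate $O(\rho^2)$. By (\ref{freedman}), w.h.p.\ all the $|M_i|$ stay below $n^{0.55}\rho^2$ on $[0,T]$. For the site $i$ which is emptied last, w.h.p.
\begin{equation}\label{last}
\sigma=t_\star-Y_i(x)-M_i(T)+O(K\rho^2),
\end{equation}
because $\sum_jX_j(\sigma)^2\le K\rho m$. If $m-\|x\|_\infty\ge n^{0.8}\rho$, then every $Y_i(x)$ is at least $n^{0.6}\rho^2/2$, and so $\PP_x(\sigma>t_\star+uw_\star)\to0$.

Suppose instead that $m-x_1<n^{0.8}\rho$. Then $Y_1(x)=o(n\rho^2)$, and the bound on $M_1$ forces $\tau_1\ge(1-o(1))t_\star$. By Lemma \ref{lm:heights}, w.h.p.\ all other sites are emptied before time $n^{0.9}\rho^2$. So (\ref{last}) holds with $i=1$. For $t\in[n^{0.9}\rho^2,\tau_1]$ the other heights are at most $K\rho$, and the bound on $M_1$ gives $(m-X_1(t))^2/(2n)=t+o(n\rho^2)$. On this interval, $\langle M_1\rangle$ grows at rate
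\[
(1+\zeta)\Big(\frac{m-X_1(t)}n\Big)^2+o(\rho^2)=(1+\zeta)\frac{2t}n+o(\rho^2).
\]
Moreover $\E_x\int_0^{\tau_1}(1-\zeta)=x_1=o(n\rho^2)$. Hence $\langle M_1\rangle(T)=2t_\star^2/n+o_\PP(n\rho^4)=(1+o_\PP(1))w_\star^2$, and $M_1(T)/w_\star$ is asymptotically standard normal. Since $Y_1(x)\ge0$, with equality at $x=m\delta_1$, (ii) follows from (\ref{last}).
\end{proof}

For (iii) we use three published inequalities. As usual, $\Ent(f):=\E[f\ln f]-\E f\ln\E f$.
\begin{itemize}
\item Morris \cite{Morris}: the spectral gap of $\cL$ is at least $c/\rho^2$.
\item Lee and Yau \cite{LY}: if $I$ is a uniform $m$-subset of an $N$-set and $2m\le N\le6m$, then $\Ent(f^2)\le\frac Cm\E\sum_{I'}(f(I')-f(I))^2$. The sum runs over the subsets $I'$ obtained from $I$ by one swap.
\item Miclo \cite{Miclo}: let $\nu$ be a law on $\Z_+$ with median $k_0$, and let $\omega>0$. Then $\Ent_\nu(f^2)\le CB\sum_k\omega(k)(\nabla f(k))^2$, where $B$ is the supremum over $k\ne k_0$ of $\nu(I_k)\ln\frac1{\nu(I_k)}\sum_j\frac1{\omega(j)}$. Here $I_k$ is $[k,\infty)$ if $k>k_0$ and $[0,k]$ if $k<k_0$, and the sum runs over $k\wedge k_0\le j<k\vee k_0$.
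\end{itemize}
Let $\nu(k)=(1-p)p^k$ be the geometric law with mean $4\rho$, and take $\omega(k)=\rho(k+\rho)\nu(k)$. Then $\sum_{j<k}1/\omega(j)\le C\rho p^{-k}/(k+\rho)$ and $k_0=O(\rho)$, so $B\le C$. By tensorization, for $\xi\sim\nu^{\otimes n}$,
\begin{equation}\label{lsi}
\Ent(G^2)\le C\rho\sum_i\E\big[(\xi_i+\rho)(G(\xi+\delta_i)-G(\xi))^2\big].
\end{equation}

\begin{lemma}[Defective log-Sobolev inequality]\label{lm:lsi}
If $f$ is supported on $\{\|\cdot\|_\infty\le3K\rho\}$ and $\pi(f^2)=1$, then $\pi(f^2\ln f^2)\le CK^2\rho^2\cE(f)+C$.
\end{lemma}
\begin{proof}
Let $\xi\sim\nu^{\otimes n}$ and $N:=\sum_i\xi_i$. When $N\ge m$, keep a uniform $m$-subset of the $N$ particles, and call the resulting configuration $x$. Given $N$, the pair $(x,\xi)$ is distributed as the colour counts of the first $m$ and the first $N$ draws from a P\'olya urn started with one ball of each of $n$ colours. So $x$ has law $\pi$ given $N$, and
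\begin{equation}\label{urn}
\E[\xi_i-x_i\mid x,N]=(N-m)\frac{x_i+1}{m+n}.
\end{equation}
Put $F(\xi):=\E[f(x)^2\mid\xi]^{1/2}$. Let $\chi=\chi(N)$ equal $1$ on $[3m,5m]$, equal $0$ outside $(2m,6m)$, and be linear in between. Chebyshev's inequality gives $\E\chi^2\ge1/2$. Since $\E[F^2\mid N]=1$,
\[
\E[\chi^2]\,\pi(f^2\ln f^2)=\E\big[\chi^2\Ent(f^2\mid\xi)\big]+\E[\chi^2F^2\ln F^2]\le\E\big[\chi^2\Ent(f^2\mid\xi)\big]+\Ent(\chi^2F^2)+1 .
\]
Write $\Gamma_{ij}:=x_j(f(x+\delta_i-\delta_j)-f(x))^2$. Where $\chi>0$, the Lee--Yau inequality gives
\[
\Ent(f^2\mid\xi)\le\frac Cm\sum_{i,j}\E[(\xi_i-x_i)\Gamma_{ij}\mid\xi].
\]
A sample from $\xi+\delta_i$ is obtained from a sample from $\xi$ as follows: with probability $m/(N+1)$, replace a uniformly chosen kept particle by the new one. By Minkowski's inequality,
\[
(F(\xi+\delta_i)-F(\xi))^2\le\frac1m\sum_j\E[\Gamma_{ij}\mid\xi].
\]
Apply (\ref{lsi}) to $G=\chi F$. Only $N\in[2m,6m]$ contributes, and the increments of $\chi$ add $O(\rho/m)$. Using (\ref{urn}), we arrive at
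\[
\pi(f^2\ln f^2)\le C+\frac Cn\sum_{i,j}\pi\big((x_i+\rho)\Gamma_{ij}\big).
\]
In every non-zero term we have $x_i\vee x_j\le3K\rho+1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dense}(iii)]
We first reach a density bounded by $n^{8n}$. As $\pi$ is uniform and $|\Omega|\le(2n\rho)^{n-1}$, nothing is needed when $\rho<n^6$. So let $\rho\ge n^6$, and put $\ell:=\lceil\rho/n^4\rceil$ and $\psi(k):=\sum_{j=1}^k(j\wedge\ell)$. Then
\[
\cL[\psi(x_i)]\ge\tfrac12\one_{x_i<\ell}-\ell(1-\zeta),
\]
and (\ref{square}) gives $\E_x\int_0^{\rho^2}(1-\zeta)\le m$. Summing over $i$, we obtain
\[
\E_x\int_0^{\rho^2}\#\{i\colon X_i<\ell\}\le4n\ell m\le8\rho^2/n^2 .
\]
Together with Lemma \ref{lm:heights}, this shows that w.h.p.\ the process visits, before time $\rho^2$, a state with all heights in $[\ell,2K\rho]$.

Restart from such a state. By Doob's inequality, w.h.p.\ no site is emptied during the next $t':=\rho^2/n^{10}$ units of time. On that event, $X$ agrees with the random walk that makes each move $\delta_j-\delta_i$ at rate $1/n$. Condition on all moves except those out of site $1$. The other $n-1$ coordinates of the walk are then independent shifted Poisson variables with parameter $t'/n$. So its point probabilities are at most $(n/t')^{(n-1)/2}\le n^{8n}/|\Omega|$.

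In both cases, after discarding mass $o(1)$, we have a sub-probability density $f_0\le n^{8n}$. Let $f_t$ be its evolution when the process is killed outside $\{\|\cdot\|_\infty\le3K\rho\}$. By Lemma \ref{lm:heights}, the mass lost before time $K^3\rho^2$ is $o(1)$. Set $u(t):=\ln\pi(f_t^2)$ and $f:=f_te^{-u(t)/2}$, so that $u'=-2\cE(f)$. Jensen's inequality gives $\pi(f^2\ln f^2)\ge-2\ln\pi(f)\ge u$. By Lemma \ref{lm:lsi},
\[
u'\le-c(u-C)/(K\rho)^2.
\]
As $u(0)\le8n\ln n$, we get $\pi(f_t^2)\le C$ at time $t=K^3\rho^2/3$. By Morris's bound, a further time $K^3\rho^2/3$ brings the distance to $\pi$ down to $o(1)$.
\end{proof}

\end{document}
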